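\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aid}{\mathfrak{a}}
\newcommand{\did}{\mathfrak{d}}
\newcommand{\lid}{\mathfrak{l}}
\newcommand{\Diff}{\mathfrak{D}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\PSI}{\underline{\psi}}
\newcommand{\App}{\mathcal{A}(\PSI)}
\newcommand{\x}{\mathbf{x}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\dnm}{dnm}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

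\title[The Duffin--Schaeffer theorem in number fields: a short proof]{A short proof of the Duffin--Schaeffer theorem in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palmer extended the Duffin--Schaeffer theorem to every number field, assuming a bound on the approximating functions. Most of his proof is devoted to a zero-one law.

We give a short, self-contained proof which uses no zero-one law and no Borel--Cantelli lemma. Its ingredients are M\"obius inversion, a packing argument and the Cauchy--Schwarz inequality. The same proof shows that the bound on the approximating functions can be dropped.
\end{abstract}

\maketitle

In 1941, Duffin and Schaeffer (\cite{DuffinSchaeffer1941}) showed that the monotonicity hypothesis in Khinchin's theorem can be traded for a condition on the average size of Euler's function $\varphi$:

\begin{theorem*}[Theorem I, \cite{DuffinSchaeffer1941}]
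Let $\psi : \N \to [0,\frac12]$ satisfy
\[
\sum_{q \in \N} \frac{\varphi(q)\psi(q)}{q} = \infty \quad\text{and}\quad \limsup_{Q \to \infty} \frac{\sum_{q \leq Q} \varphi(q)\psi(q)/q}{\sum_{q \leq Q} \psi(q)} > 0.
\]
Then almost every real $x$ has $|x - \frac{a}{q}| \leq \frac{\psi(q)}{q}$ for infinitely many reduced fractions $\frac{a}{q}$.
\end{theorem*}

They conjectured that the first condition alone is enough, and this was eventually proved by Koukoulopoulos and Maynard (\cite{KM2020}).

The same questions can be asked about approximation by the elements of a number field. Here the analogue of the theorem above is due to Nakada and Wagner (\cite{NakadaWagner1991}) for imaginary quadratic fields, and to Palmer (\cite{Palmer2020}) for arbitrary fields. The purpose of this paper is to give a much shorter proof of Palmer's theorem, which also removes one of its hypotheses.

We count approximations with multiplicity, and divide the count by its mean. Along a subsequence, the resulting functions are bounded in $L^2$, and each of their non-constant Fourier coefficients tends to zero. They therefore tend weakly to $1$, so the count cannot stay bounded on a set of positive measure.

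In \S\ref{sec:setup}, we discuss the earlier work on which we draw and state the result (Theorem~\ref{thm:main}). We bound the Fourier coefficients in \S\ref{sec:fourier} (Lemma~\ref{lem:fourier}) and the overlaps in \S\ref{sec:overlap} (Lemma~\ref{lem:overlap}), and in \S\ref{sec:mainproof} we combine the two bounds.

\emph{Notation.} Throughout, $\N = \{1,2,\ldots\}$, all ideals are non-zero, and $|\cdot|$ is the ordinary modulus on both $\R$ and $\C$.

\tableofcontents

\section{Setup and main result}
\label{sec:setup}

We first say which ideas come from elsewhere, and then fix notation and state the theorem.

\subsection{Existing results}
The proof in \cite{Palmer2020} has two stages. An overlap estimate and a divergence Borel--Cantelli lemma show that the approximable points have positive measure. A number field version of Gallagher's zero-one law (\cite{Gallagher1961}) then gives full measure. The second stage is the long one: it calls on the Lebesgue density theorem, a lemma on dilating boxes, Dirichlet's unit theorem, and the existence of infinitely many principal prime ideals. Palmer's later version of Vaaler's theorem (\cite{Palmer2022}) relies on the same zero-one law.

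It is known that equidistribution can take the place of a zero-one law. Beresnevich, Hauke and Velani proved general full-measure Borel--Cantelli lemmas of this kind (Theorems 1, 5 and 6 in \cite{BHV2024}), and Hauke explains in \S2.1 of \cite{Hauke2025} how they replace Gallagher's law over $\Q$. Their proofs go through a trimming lemma, inclusion--exclusion and, in metric spaces, a covering argument.

We follow the same principle, but we do not need those lemmas, because a direct $L^2$ argument takes only a few lines. This argument also has precedents. Sullivan (\cite{Sullivan1982}) used weak $L^2$ limits of normalised counting functions to obtain positive measure. The device of approximating an exceptional set, and controlling the error by a second moment, is used on the circle in OpenAI's preprint on the weak inhomogeneous Duffin--Schaeffer conjecture (see \S1.3 of \cite{OpenAI2026}).

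Our two arithmetic inputs are of a classical kind. In \S\ref{sec:fourier} we use the usual evaluation of Ramanujan sums. In \S\ref{sec:overlap} we sort pairs of boxes by the difference of their centres, as Palmer does in Lemma 3.1 of \cite{Palmer2020}, following Duffin and Schaeffer. Both inputs are proved in full below.

Our contribution is to apply these ideas to counting functions, tested against characters. In this form the argument is indifferent to the shape of the boxes, so units play no part. It is also indifferent to whether boxes with the same denominator meet, so no bound on their size is needed.

\subsection{Approximation by elements of a number field}
Fix a number field $K$ of degree $n = s+2t$, with $s$ real and $2t$ non-real embeddings. Write $\OK$ for its ring of integers, $I_K$ for the set of ideals of $\OK$, and $\Nm$ for the norm of a fractional ideal. For $\n \in I_K$, put $\Phi(\n) = \#(\OK/\n)^{\times}$. The \emph{denominator} of $\gamma \in K$ is
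\[
\dnm \gamma = \{ a \in \OK : a\gamma \in \OK \} \in I_K.
\]
For $\gamma \neq 0$, this is the denominator of the fractional ideal $(\gamma)$ in lowest terms. It depends only on $\gamma$ modulo $\OK$, and it divides $\n$ exactly when $\gamma \in \n^{-1}$.

Let $\Sigma$ consist of the real embeddings and one embedding from each complex conjugate pair, and put $d_\rho = 1$ or $2$ according as $\rho \in \Sigma$ is real or complex. We regard $K$ as a subset of $V = \R^s \times \C^t$ through $\gamma \mapsto (\rho(\gamma))_{\rho \in \Sigma}$. Then $\OK$ is a lattice in $V$. Let $D_K$ be a fundamental domain for it, and scale Lebesgue measure $\lambda$ so that $\lambda(D_K) = 1$. We also write $\lambda$ for the induced probability measure on the torus $\T = V/\OK$.

For a vector $\rr = (r_\rho)_{\rho \in \Sigma}$ of non-negative numbers, put
\[
B(\rr) = \{ \x \in V : |x_\rho| \leq r_\rho \text{ for all } \rho \in \Sigma \}, \qquad \Pi(\rr) = \prod_{\rho \in \Sigma} r_\rho^{d_\rho}.
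\]
The box $B(\rr)$ has measure $\kappa \Pi(\rr)$, where $\kappa > 0$ depends only on $K$.

Now let $\PSI = (\psi_\rho)_{\rho \in \Sigma}$ be a family of functions $I_K \to \R_{\geq 0}$, and set
\[
B_\n = B(\PSI(\n)), \qquad \Psi(\n) = \Pi(\PSI(\n)).
\]
Following Palmer, we call $\gamma \in K$ a \emph{$\PSI$-good approximation} to $\x \in V$ if $\x \in \gamma + B_{\dnm \gamma}$, and we let $\App$ be the set of $\x \in D_K$ which have infinitely many such approximations.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:divergence}
\sum_{\n \in I_K} \Phi(\n)\Psi(\n) = \infty
\end{equation}
and
\begin{equation}\label{eq:limsup}
\limsup_{R \to \infty} \frac{\sum_{\Nm(\n) \leq R} \Phi(\n)\Psi(\n)}{\sum_{\Nm(\n) \leq R} \Nm(\n)\Psi(\n)} > 0.
\end{equation}
Then $\App$ has full measure in $D_K$.
\end{theorem}

\textbf{Note.} Theorem 1.2 of \cite{Palmer2020} is this statement under the additional hypothesis that $\psi_\rho(\n) \leq \frac12 \Nm(\n)^{-1/(s+t)}$ for all $\rho$ and $\n$. That paper computes volumes using discs of radius $\psi_\rho(\n)$ at the complex places, as we do, although it defines the absolute value there as the square of the modulus. Taken literally, that definition gives discs of radius $\psi_\rho(\n)^{1/2}$. Since $\psi_\rho \leq \frac12$ under the additional hypothesis, this only enlarges $\App$. So Theorem~\ref{thm:main} contains Palmer's theorem on either reading.

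We use three textbook facts from algebraic number theory (see, for example, \cite{LangBook}).
\begin{enumerate}
\item[(a)] The $\OK$-modules $\n^{-1}/\OK$ and $\OK/\n$ are isomorphic. Hence $\n^{-1}/\OK$ has $\Nm(\n)$ elements, and exactly $\Phi(\n)$ of them have denominator (that is, annihilator) $\n$.
\item[(b)] A non-zero element $\theta$ of a fractional ideal $\aid$ has $\prod_{\rho \in \Sigma} |\rho(\theta)|^{d_\rho} \geq \Nm(\aid)$.
\item[(c)] The characters of $\T$ are the functions $\x \mapsto e^{2\pi i \Tr(\xi \x)}$. Here the trace is extended $\R$-linearly to $V$, and $\xi$ runs over the inverse different, which is the fractional ideal $\Diff^{-1} = \{ \xi \in K : \Tr(\xi\OK) \subseteq \Z \}$.
\end{enumerate}

\section{Fourier coefficients}
\label{sec:fourier}

For $\n \in I_K$, the number of $\PSI$-good approximations to $\x$ with denominator $\n$ is
\[
f_\n(\x) = \sum_{\substack{\gamma \in K \\ \dnm \gamma = \n}} \one_{\gamma + B_\n}(\x).
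\]
This function is $\OK$-periodic, and it is bounded because $B_\n$ is bounded and $\n^{-1}$ is a lattice. Let $P_\n$ be a set of representatives modulo $\OK$ for the elements with denominator $\n$, so that $\#P_\n = \Phi(\n)$ by (a). Since the translates of $D_K$ by $\OK$ tile $V$, every bounded measurable $\OK$-periodic function $g$ satisfies
\begin{equation}\label{eq:unfold}
\int_\T f_\n \, g \, d\lambda = \sum_{\gamma \in P_\n} \int_{\gamma + B_\n} g \, d\lambda.
\end{equation}
In particular,
\begin{equation}\label{eq:mean}
\int_\T f_\n \, d\lambda = \kappa \Phi(\n)\Psi(\n).
\end{equation}
For a non-trivial character, the factor $\Phi(\n)$ is lost to cancellation.

\begin{lemma}\label{lem:fourier}
For each non-trivial character $\chi$ of $\T$, there is a constant $C_\chi$ such that
\[
\left| \int_\T f_\n \, \chi \, d\lambda \right| \leq \kappa C_\chi \Psi(\n) \quad \text{for all } \n \in I_K.
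\]
\end{lemma}

\begin{proof}
By \eqref{eq:unfold}, the integral is the product of $\sum_{\gamma \in P_\n} \chi(\gamma)$ and $\int_{B_\n} \chi \, d\lambda$. The second factor has modulus at most $\kappa\Psi(\n)$. For the first, recall that $\did^{-1}$ consists of the elements whose denominator divides $\did$. M\"obius inversion over ideals therefore gives
\[
\sum_{\gamma \in P_\n} \chi(\gamma) = \sum_{\did \mid \n} \mu(\n\did^{-1}) \sum_{\gamma \in \did^{-1}/\OK} \chi(\gamma).
\]
The inner sum is $\Nm(\did)$ if $\chi$ is trivial on $\did^{-1}$, and is $0$ otherwise. Let $\xi \neq 0$ correspond to $\chi$ as in (c). Then $\chi$ is trivial on $\did^{-1}$ exactly when $\xi\did^{-1} \subseteq \Diff^{-1}$, that is, when $\did$ divides the integral ideal $\xi\Diff$. So we may take $C_\chi = \sum_{\did \mid \xi\Diff} \Nm(\did)$.
\end{proof}

\section{Overlap estimates}
\label{sec:overlap}

Our second estimate comes from taking $g = f_\m$ in \eqref{eq:unfold}. We write $\delta_{\m,\n}$ for $1$ if $\m = \n$ and for $0$ otherwise.

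\begin{lemma}\label{lem:overlap}
For all $\m, \n \in I_K$,
\[
\int_\T f_\m f_\n \, d\lambda \leq 6^n \kappa \Nm(\m)\Psi(\m)\Nm(\n)\Psi(\n) + \delta_{\m,\n} \, \kappa \Phi(\n)\Psi(\n).
\]
\end{lemma}

We need a count of lattice points which is uniform in the shape of the box. Palmer quotes one from Chapter V of \cite{LangBook}; the standard packing argument gives it directly.

\begin{lemma}\label{lem:packing}
If $\aid$ is a fractional ideal and all the $r_\rho$ are positive, then $B(\rr)$ contains at most $3^n \Pi(\rr)/\Nm(\aid)$ non-zero elements of $\aid$.
\end{lemma}

\begin{proof}
The box $B(\rr)$ is the unit ball of the norm $\|\x\| = \max_\rho |x_\rho|/r_\rho$ on $V$. Define $\varepsilon > 0$ by $\varepsilon^n \Pi(\rr) = \Nm(\aid)$. By (b), every non-zero $\theta \in \aid$ has $\|\theta\|^n \Pi(\rr) \geq \Nm(\aid)$, and so $\|\theta\| \geq \varepsilon$. If $\varepsilon > 1$, there is nothing to count. Otherwise, the open balls of radius $\varepsilon/2$ about the points of $\aid \cap B(\rr)$ are disjoint and lie in the ball of radius $3/2$ about $0$. Comparing volumes, there are at most $(3/\varepsilon)^n$ of them.
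\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
We may assume that $\Psi(\m)\Psi(\n) > 0$, since otherwise the integrand vanishes almost everywhere. By \eqref{eq:unfold},
\[
\int_\T f_\m f_\n \, d\lambda = \sum_{\gamma \in P_\n} \sum_{\substack{\beta \in K \\ \dnm \beta = \m}} \lambda\big( (\beta + B_\m) \cap (\gamma + B_\n) \big).
\]
Terms with $\beta = \gamma$ occur only if $\m = \n$, and then they add up to $\kappa\Phi(\n)\Psi(\n)$.

For the other terms, let $\rr^-$ and $\rr^+$ be the coordinatewise minimum and maximum of $\PSI(\m)$ and $\PSI(\n)$, and put $\g = \gcd(\m,\n)$ and $\lid = \lcm(\m,\n)$. Looking at one coordinate at a time, we see that each term is at most $\kappa\Pi(\rr^-)$, and that it vanishes unless $\beta - \gamma \in B(2\rr^+)$. As $\beta - \gamma$ is a non-zero element of $\lid^{-1}$, Lemma~\ref{lem:packing} leaves at most $6^n \Pi(\rr^+)\Nm(\lid)$ possible values for this difference.

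If two pairs $(\beta,\gamma)$ and $(\beta',\gamma')$ have the same difference, then
\[
\gamma - \gamma' = \beta - \beta' \in \n^{-1} \cap \m^{-1} = \g^{-1}.
\]
The elements of $P_\n$ are distinct modulo $\OK$, so by (a) each difference arises from at most $\Nm(\g)$ pairs. Hence the terms with $\beta \neq \gamma$ add up to at most
\[
6^n \kappa \, \Pi(\rr^-)\Pi(\rr^+) \Nm(\g)\Nm(\lid) = 6^n \kappa \, \Psi(\m)\Psi(\n)\Nm(\m)\Nm(\n). \qedhere
\]
\end{proof}

\section{Proving Theorem \ref{thm:main}}
\label{sec:mainproof}

It remains to sum the two estimates over all denominators up to a given norm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:divergence} and \eqref{eq:limsup}, there are a constant $C$ and a sequence $R_j \to \infty$ for which the sums $S_j = \sum_{\Nm(\n) \leq R_j} \Phi(\n)\Psi(\n)$ satisfy
\[
1 \leq S_j \to \infty \quad\text{and}\quad \sum_{\Nm(\n) \leq R_j} \Nm(\n)\Psi(\n) \leq C S_j.
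\]
Put
\[
F_j = \frac{1}{\kappa S_j} \sum_{\Nm(\n) \leq R_j} f_\n.
\]
Then $\int_\T F_j \, d\lambda = 1$ by \eqref{eq:mean}, and Lemma~\ref{lem:overlap} gives
\[
\|F_j\|_2^2 \leq \frac{6^n \kappa C^2 S_j^2 + \kappa S_j}{\kappa^2 S_j^2} \leq \frac{6^n C^2 + 1}{\kappa}.
\]
So $\|F_j - 1\|_2 \leq L$ for some $L$ independent of $j$.

Let $\chi$ be a non-trivial character of $\T$, and let $H \geq 1$. We apply Lemma~\ref{lem:fourier}, and use $\Psi(\n) \leq \Nm(\n)\Psi(\n)/H$ when $\Nm(\n) > H$, to get
\[
\left| \int_\T F_j \, \chi \, d\lambda \right| \leq \frac{C_\chi}{S_j} \sum_{\Nm(\n) \leq R_j} \Psi(\n) \leq \frac{C_\chi}{S_j} \sum_{\Nm(\n) \leq H} \Psi(\n) + \frac{C_\chi C}{H}.
\]
Letting $j \to \infty$ and then $H \to \infty$ shows that the left-hand side tends to $0$. Hence $\int_\T (F_j - 1) p \, d\lambda \to 0$ for every trigonometric polynomial $p$. For any measurable $E \subseteq \T$, the Cauchy--Schwarz inequality now gives
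\[
\limsup_{j \to \infty} \left| \int_E (F_j - 1) \, d\lambda \right| = \limsup_{j \to \infty} \left| \int_\T (F_j - 1)(\one_E - p) \, d\lambda \right| \leq L \, \|\one_E - p\|_2.
\]
Trigonometric polynomials are dense in $L^2(\T)$, and therefore
\begin{equation}\label{eq:weak}
\lambda(E) = \lim_{j \to \infty} \int_E F_j \, d\lambda.
\end{equation}

Finally, for $M \in \N$, let $E_M = \{ \x \in \T : \sum_\n f_\n(\x) \leq M \}$ be the set of points with at most $M$ $\PSI$-good approximations. On $E_M$ we have $F_j \leq M/(\kappa S_j) \to 0$, so \eqref{eq:weak} gives $\lambda(E_M) = 0$. Every point of $D_K \setminus \App$ maps into some $E_M$, and so $D_K \setminus \App$ has measure zero.
\end{proof}

\end{document}
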